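\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4-2}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\prt}{\partial}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cO}{{\cal O}}
\newcommand{\sbar}{\overline{s}}
\newcommand{\half}{\tfrac12}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Light-bending tests of Lorentz and CPT invariance at arbitrary mass dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bending of light is studied for all gauge-invariant Lorentz- and CPT-violating operators of linearized gravity. At first order in the coefficients and for every mass dimension $d$, we obtain in closed form the deflection seen at a finite distance from the lens and the relative deflection of two stars. For $d\ge5$, we prove that a lens at rest is sensitive to exactly $14d-33$ combinations of coefficients when $d$ is even and $12d-30$ when $d$ is odd. Of these, exactly $10d-27$ are inaccessible to both gravitational-wave propagation and tests of Newton's law. Relative star positions observed from any arc of the Earth's orbit determine all the combinations uniquely. When moving lenses are included, only contact interactions escape detection. Rough sensitivities of solar-system tests are estimated.
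\end{abstract}

\maketitle

\section{Introduction}

The deflection of starlight by the Sun has served as a test of General Relativity (GR) since the eclipse of 1919 \cite{dyson}. Radio interferometry now confirms the prediction at about the $10^{-4}$ level \cite{vlbi}, and tracking of the Cassini spacecraft confirms the associated time delay at about $10^{-5}$ \cite{cassini}. These measurements can also probe local Lorentz invariance, which might be broken in an underlying theory of quantum gravity \cite{ks}.

The usual framework for such searches is the effective field theory called the Standard-Model Extension (SME) \cite{sme,tables}. Its operators are ordered by their mass dimension $d$. In linearized gravity, the $d=4$ operators are controlled by nine coefficients $\sbar_{\mu\nu}$ \cite{bk}. Their effect on the time delay was found by Bailey \cite{bailey09}. Tso and Bailey \cite{tb} derived the deflection of light and the relative deflection of two stars, and an analysis of radio data followed in Ref.\ \cite{lhl}.

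The theory has since been extended to $d>4$ \cite{bkx}. Kosteleck\'y and Mewes classified the gauge-invariant operators of linearized gravity at all $d$. They identified the ``vacuum'' coefficients that control gravitational-wave propagation \cite{kmwave} and the ``Newton'' coefficients that modify the static force law \cite{kmshort}. These two sets leave most of the coefficient space untested. At $d=6$, for instance, they miss 141 of the 189 directions, and Ref.\ \cite{kmshort} poses the problem of finding tests for them. For light, the closest earlier result is the $d=5$ time delay of Bailey and Havert \cite{bh}, who remarked that the bending would also be affected. To our knowledge, the deflection has not been calculated for any $d>4$, and the set of coefficients measurable with light has not been determined.

Here we solve both problems at every $d$. The main results are the deflection formula \rf{general} and its reduction \rf{canon} to seven rotational multiplets of coefficients. Five of the multiplets are independent of all vacuum and Newton coefficients. At $d=6$ they give access to 33 of the 141 missing directions.

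Sections \ref{basics} and \ref{metric} review the deflection and the metric. The grazing and general cases are treated in Secs.\ \ref{grazing} and \ref{gencase}. We classify the observable coefficients in Secs.\ \ref{classify} and \ref{compare}, and we allow the lens to move in Sec.\ \ref{moving}. Section \ref{tests} gives the relative deflection, shows that observations from the Earth determine the coefficients, and presents an example. Section \ref{summary} contains a summary and estimates. We set $c=1$ and use the signature $-+++$. All results are first order in Newton's constant $G$ and in the coefficients. Matter and light are assumed to couple to the metric in the conventional way.

\section{Theory}

\subsection{Deflection basics}
\label{basics}

Consider a lens at rest at the origin, with four-velocity $u^\mu=(1,\vec0)$ and stationary metric $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$. Light from a distant star has unperturbed tangent $k^\mu=(1,\hat n)$. For a point $\vec x$ we define
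\beq
r=|\vec x|,\qquad z=\hat n\cdot\vec x=r\cos\Phi,\qquad
\vec b=\vec x-z\hat n,\qquad \hat\tau=\hat n\times\hat b .
\eeq
The symbol $\perp$ denotes projection perpendicular to $\hat n$.

The phase of the light wave is proportional to $-t+z+\Delta(\vec x)$, where $\Delta$ is the gravitational delay \cite{ttf}. At first order the eikonal equation reads
\beq
\prt_z\Delta=\half h_{\mu\nu}k^\mu k^\nu ,
\label{eikonal}
\eeq
with $\vec\nabla\Delta\to0$ as $z\to-\infty$. An observer at rest has orthonormal spatial axes $\prt_j+h_{0j}\prt_t-\half h_{jk}\prt_k$. Applying these to the phase shows that the measured direction of propagation is $\hat n+\vec\alpha$, where
\beq
\alpha_j=\big(\prt_j\Delta-h_{0j}-\half h_{jk}\hat n^k\big)_\perp .
\label{alpha}
\eeq
This is the quantity called $\vec\alpha_{\rm eff}$ in Ref.\ \cite{tb}. A term in $h_{\mu\nu}$ proportional to $\eta_{\mu\nu}$ does not contribute to it.

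\subsection{Post-newtonian metric}
\label{metric}

The linearized field equations are \cite{kmwave,kmshort}
\beq
G_L^{\mu\nu}+\cM^{\mu\nu\rho\sigma}(\prt)\,h_{\rho\sigma}=8\pi G\,T^{\mu\nu},
\label{field}
\eeq
where $G_L$ is the linearized Einstein tensor and $\cM$ is a differential operator with constant real coefficients. The effects of different mass dimensions add, so we treat one at a time. The number of derivatives in $\cM$ is then
\beq
D=d-2 .
\eeq

We replace $\prt_\mu$ by a formal variable $p_\mu$, without a factor of $i$. For symmetric tensors $X$ and $Y$, we write $\cM[X,Y]=X_{\mu\nu}\cM^{\mu\nu\rho\sigma}(p)Y_{\rho\sigma}$. Juxtaposed vectors denote tensor products. The operator follows from a gauge-invariant action exactly when
\beq
\cM[X,Y]=(-1)^D\cM[Y,X],\qquad \cM[p\xi+\xi p,Y]=0
\label{props}
\eeq
for every vector $\xi$. The number of independent operators of this kind is \cite{kmwave}
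\beq
N_{\rm all}=
\begin{cases}
(d-3)(d-2)(d+1)+\tfrac52(d-5)d(d+1), & d\ge6\ \text{even},\\
\tfrac52(d-4)(d-1)(d+1), & d\ge5\ \text{odd}.
\end{cases}
\label{nall}
\eeq
Those with odd $d$ violate CPT.

For a point mass $M$, the GR solution is $h_{\mu\nu}=(2GM/r)I_{\mu\nu}$ with $I=\eta+2uu$. Define
\beq
S^{\mu\nu}(\vec p)=\cM^{\mu\nu\rho\sigma}(0,\vec p)\,I_{\rho\sigma},\qquad p_jS^{j\nu}=0 .
\label{S}
\eeq
In harmonic gauge $G_L^{\mu\nu}=-\half\nabla^2\overline h{}^{\mu\nu}$, where the bar on a tensor denotes trace reversal. Since $\nabla^2r=2/r$, the first-order correction is \cite{kmshort}
\beq
\delta\overline h_{\mu\nu}=2GM\,S_{\mu\nu}(\prt)\,r .
\label{dh}
\eeq
The transversality of $S$ ensures that the gauge condition holds. The correction to the newtonian potential is $\half GM\,\cM(\prt)[I,I]\,r$.

Light depends on the combinations
\beq
\gamma_{jk}=S_{00}\delta_{jk}+S_{jk},\qquad a_j=2S_{0j},
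\eeq
which enter through two polynomials of degree $D$ in $\vec p$,
\beq
P=\gamma_{jk}\hat n^j\hat n^k+a_j\hat n^j=\cM[kk,I],\qquad
Q_j=\gamma_{jk}\hat n^k+a_j .
\label{PQ}
\eeq
Indeed, the corrections to Eqs.\ \rf{eikonal} and \rf{alpha} are
\beq
\prt_z\,\delta\Delta=GM\,P(\prt)\,r,\qquad
\delta\vec\alpha=\vec\nabla_{\!\perp}\delta\Delta-GM\,\vec Q_\perp(\prt)\,r .
\label{pert}
\eeq

Outside a spherical lens of finite size, the mass average of $|\vec x-\vec x'|$ is $r+\langle r'^2\rangle/3r$. The finite size is therefore included by multiplying $P$ and $\vec Q$ by $1+\langle r'^2\rangle p^2/6$.

\subsection{Light deflection: grazing case}
\label{grazing}

As in the treatment of multipoles in GR \cite{kopeikin}, we integrate along the ray before differentiating. The function
\beq
\Lambda=\ln(r-z)=2\ln b-\ln(r+z)
\label{Lambda}
\eeq
is harmonic away from the half line $b=0$, $z\ge0$, and it obeys $\prt_z\Lambda=-1/r$. Hence $\vec\nabla_{\!\perp}r=-\prt_z(\vec b\,\Lambda)$, and
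\beq
\vec\nabla_{\!\perp}\delta\Delta=-GM\,P(\prt)\big(\vec b\,\Lambda\big).
\label{grad}
\eeq
The right side is homogeneous of degree $1-D<0$ and is smooth near the negative $z$ axis. It therefore vanishes as $z\to-\infty$, as required.

In the grazing case the observer is at $z\to+\infty$. The contributions of $\ln(r+z)$ and of $\vec Q$ then vanish for the same reason, which leaves
\beq
\delta\vec\alpha_\infty=-2GM\,P(\prt)\big(\vec b\ln b\big)
=-GM\,\vec\nabla_{\!\perp}P(\prt)\big(b^2\ln b\big).
\label{total}
\eeq
Only the restriction of $P$ to the plane $\vec p\cdot\hat n=0$ matters here. Multiples of $p^4\equiv(p^2)^2$ also drop out, because $b^2\ln b$ is biharmonic. This is a two-dimensional analogue of the argument used for the newtonian potential in Ref.\ \cite{kmshort}.

Choose a right-handed triad $(\hat e_1,\hat e_2,\hat n)$ and let
\beq
m=\hat e_1+i\hat e_2,\qquad \bar m=\hat e_1-i\hat e_2,\qquad
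\zeta=m\cdot\vec b,\qquad p_\pm=p_1\pm ip_2 .
\eeq
On the plane we have $\vec p=\half(p_-m+p_+\bar m)$ and $p^2=p_+p_-$. For $D\ge3$ it follows that
\beq
P=2^{1-D}\re\big[Z_1\,p_-^D+Z_2\,p^2p_-^{D-2}\big]+(\text{multiple of }p^4),
\label{plane}
\eeq
where
\beq
Z_1=P\big|_{\vec p=m},\qquad
Z_2=\bar m\cdot\frac{\prt P}{\prt\vec p}\bigg|_{\vec p=m}.
\label{Z}
\eeq
The substitutions $p_-\to2\prt_\zeta$ and $p_+\to2\prt_{\bar\zeta}$, applied to $b^2\ln b=\half\zeta\bar\zeta\ln\zeta\bar\zeta$, give
\beq
P(\prt)\big(b^2\ln b\big)=(-1)^D(D-3)!\,
\re\big[(D-2)Z_1\bar\zeta\zeta^{1-D}-Z_2\zeta^{2-D}\big].
\eeq
Only the azimuthal harmonics $d-2$ and $d-4$ occur. Taking the gradient, we find
\beq
\bar m\cdot\delta\vec\alpha_\infty=(-1)^{D-1}(D-2)!\,GM
\big[Z_2\zeta^{1-D}-(D-1)Z_1\bar\zeta\zeta^{-D}+\bar Z_1\bar\zeta^{1-D}\big].
\label{complex}
\eeq
With the choice $m=\hat b+i\hat\tau$, this becomes
\beq
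\delta\vec\alpha_\infty=(-1)^d(d-4)!\,\frac{GM}{b^{d-3}}
\Big\{\re\big[(d-4)Z_1-Z_2\big]\,\hat b-\im\big[(d-2)Z_1-Z_2\big]\,\hat\tau\Big\}.
\label{graze}
\eeq

For $D=2$ one has $P=\half\re(Z_1p_-^2)+\tfrac14Z_2p^2$ on the plane. Direct substitution in Eq.\ \rf{total} shows that Eqs.\ \rf{complex} and \rf{graze} still hold. This case provides a check. The $\sbar_{\mu\nu}$ terms in the metric of Ref.\ \cite{tb} correspond to
\begin{align}
\gamma_{jk}&=\big(\tfrac32\sbar_{00}p^2-\sbar_{il}p_ip_l\big)\delta_{jk}
-\half\sbar_{jk}p^2+p_l\sbar_{l(j}p_{k)}-\sbar_{00}p_jp_k,\nonumber\\
a_j&=\sbar_{0j}p^2-\sbar_{0k}p_kp_j .
\end{align}
Using $\sbar_{jj}=\sbar_{00}$, we get $Z_1=-\sbar_{jk}m^jm^k$ and $Z_2=4(\sbar_{00}+\sbar_{0j}\hat n^j)$. Equation \rf{graze} then yields
\beq
\delta\vec\alpha_\infty=-\frac{4GM}{b}
\big[(\sbar_{00}+\sbar_{0j}\hat n^j)\,\hat b-\sbar_{jk}\hat b^j\hat\tau^k\,\hat\tau\big],
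\eeq
in agreement with the pure-gravity result of Tso and Bailey.

\subsection{Light deflection: general case}
\label{gencase}

For an observer at any position $\vec r_p$, Eqs.\ \rf{pert} and \rf{grad} give
\beq
\delta\vec\alpha=-GM\Big[P(\prt)\big(\vec b\,\ln(r-z)\big)+\vec Q_\perp(\prt)\,r\Big]_{\vec x=\vec r_p}
\equiv-\frac{GM}{b}\big(B\,\hat b+T\,\hat\tau\big).
\label{general}
\eeq
The derivatives act on $\vec x$ with $\hat n$ held fixed. This formula holds for every $d\ge4$, and it extends the functions $B$ and $T$ of Ref.\ \cite{tb} to all mass dimensions. The one-way delay between two points of the ray is the difference of the values of
\beq
\half GM\,P(\prt)\big(zr-b^2\Lambda\big),
\eeq
because $\prt_z(zr-b^2\Lambda)=2r$.

All the derivatives are elementary. With $\prt_\pm=\prt_1\pm i\prt_2$, we have $\prt_z\Lambda=-1/r$ and $\prt_+\prt_-\Lambda=\prt_z(1/r)$. The remaining derivatives of $\Lambda$ are
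\beq
\prt_+^s\Lambda=(-1)^{s-1}(2s-1)!!\,\frac{\zeta^s}{b^{2s}}\int_\Phi^\pi\sin^{2s-1}\theta\,d\theta
\eeq
and their complex conjugates, as follows by integrating $-\prt_+^s(1/r)$ from $z=-\infty$. Thus $B$ and $T$ are $b^{4-d}$ times polynomials in $\sin\Phi$ and $\cos\Phi$. An example is given in Sec.\ \ref{example}.

\subsection{Observable coefficients}
\label{classify}

From here through Sec.\ \ref{moving} we take $d\ge5$. Many different operators produce the same signal. We call two pairs $(\gamma,a)$ equivalent if they differ by
\beq
\delta\gamma_{jk}=p_j\xi_k+\xi_jp_k+p^4\gamma'_{jk},\qquad
\delta a_j=p_jf+p^4a'_j ,
\label{equiv}
\eeq
where $\xi$, $f$, $\gamma'$, and $a'$ are polynomials in $\vec p$.

Equivalent pairs give the same angles between stars. The $p^4$ terms vanish in Eq.\ \rf{general} because $r$ and $\vec b\,\Lambda$ are biharmonic, and the two terms involving $f$ cancel. The $\xi$ terms give $\delta\alpha_j=GM\hat n^k[\prt_j\xi_k(\prt)-\prt_k\xi_j(\prt)]r$, which is a rigid rotation of the observer's axes. Equivalent pairs also have the same $Z_1$ and $Z_2$.

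To label the equivalence classes, introduce the operators
\beq
\cN=\hat n\cdot\frac{\prt}{\prt\vec p},\qquad
\cJ=\hat n\cdot\Big(\vec p\times\frac{\prt}{\prt\vec p}\Big).
\eeq
We will show that every operator $\cM$ yields a pair equivalent to exactly one of the form
\beq
P=K_1+\cJ K_2+p^2\big(\cN^2K_3+\cN K_4+\cJ\cN K_5+K_6+\cJ K_7\big).
\label{canon}
\eeq
Here each $K_A(\vec p)=(K_A)_{i_1\cdots i_j}p_{i_1}\cdots p_{i_j}$ is formed from a real, symmetric, traceless tensor of rank
\beq
j=D\ \ (K_1,K_2,K_3),\qquad j=D-1\ \ (K_4,K_5),\qquad j=D-2\ \ (K_6,K_7).
\eeq
The parts of Eq.\ \rf{canon} that are even and odd in $\hat n$ specify $\gamma$ and $a$, and so they also fix $\vec Q$.

{\it Uniqueness.} Let $K(m^sn^l)$ denote the contraction of the tensor $K$ with $s$ copies of $m$ and $l$ copies of $\hat n$. Tracelessness gives $K(m^{j-1}\bar m)=-K(m^{j-2}n^2)$, and $\cJ p_\pm=\pm ip_\pm$. Inserting Eq.\ \rf{canon} into Eq.\ \rf{Z}, we obtain
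\begin{align}
Z_1={}&[K_1-iDK_2](m^D),\nonumber\\
Z_2={}&D\,[4(D-1)K_3-K_1+i(D-2)K_2](m^{D-2}n^2)\nonumber\\
&+4(D-1)[K_4-i(D-2)K_5](m^{D-2}n)+4[K_6-i(D-2)K_7](m^{D-2}).
\label{ZK}
\end{align}
Consider the map that sends a complex symmetric traceless tensor $K$ of rank $j$ to the function $K(m^sn^{j-s})$ of the triad. It commutes with rotations. It is not zero, because the solid harmonic of degree $j$ and azimuthal order $-s$ contains the monomial $p_-^s(\hat n\cdot\vec p)^{j-s}$. By Schur's lemma the map is injective, and its images for different $j$ are linearly independent.

The function $Z_1$ therefore fixes $K_1-iDK_2$, and hence both of the real tensors $K_1$ and $K_2$. The three terms of $Z_2$ then fix $K_3,\ldots,K_7$ in the same way. Distinct expressions \rf{canon} are thus inequivalent.

{\it Existence.} Let $[j]$ denote the rotational multiplet of spin $j$. The polynomials of degree $N\ge2$, taken modulo $p^4$, form $H_N=[N]+[N-2]$. The space of all equivalence classes is the quotient of $([2]+[1]+[0])\otimes H_D$ by the image of the pairs $(\xi,f)$, which form $([1]+[0])\otimes H_{D-1}$.

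The map from $(\xi,f)$ is injective modulo $p^4$. To see this, suppose that $p\xi+\xi p$ and $pf$ are divisible by $p^2$. Then $\xi$ and $f$ vanish on the complex cone $p^2=0$, so they too are divisible by $p^2$. Repeating the step gives the statement for $p^4$. We may therefore subtract multiplets. For $N\ge1$, addition of angular momenta gives
\beq
([2]+[1]+[0])\otimes[N]-([1]+[0])\otimes[N-1]=[N+2]+2[N+1]+2[N].
\eeq
Adding the cases $N=D$ and $N=D-2$, we find that the classes form
\beq
[D+2]+2[D+1]+3[D]+2[D-1]+2[D-2].
\label{content}
\eeq

Gauge invariance removes the first three multiplets. Among vector polynomials of degree $D$, the only spin above $D$ is $[D+1]$. Among symmetric tensor polynomials, the only ones are $[D+2]$ and $[D+1]$. Each occurs once, and their highest-weight members are
\beq
m_j(m\cdot\vec p)^D,\qquad m_jm_k(m\cdot\vec p)^D,\qquad
m_{(j}(m\times\vec p)_{k)}(m\cdot\vec p)^{D-1}.
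\eeq
None of these vanishes when contracted with $p_j$. Since the transverse polynomials form a rotation-invariant subspace, Eq.\ \rf{S} implies that $S_{0j}$ and $S_{jk}$ contain no spin above $D$. The same is true of the scalar $S_{00}$.

The physical classes therefore lie in $3[D]+2[D-1]+2[D-2]$. The mutually inequivalent forms \rf{canon} have exactly this content, so they represent all of these classes.

One further restriction arises for odd $d$. At $\vec p=m$, the tensor $I$ differs from $uu+\hat n\hat n$ by the gauge term $\half(m\bar m+\bar mm)$. Hence
\beq
K_1(m^D)=\gamma_{jk}(m)\,\hat n^j\hat n^k=\cM(m)[I,I].
\eeq
For odd $d$ this vanishes by Eq.\ \rf{props}, and so $K_1=0$.

The next subsection shows that there are no other restrictions. The number of independent combinations for a lens at rest is then
\beq
N_{\rm rest}=
\begin{cases}
14d-33,& d\ge6\ \text{even},\\
12d-30,& d\ge5\ \text{odd}.
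\end{cases}
\label{nrest}
\eeq

\subsection{Comparison with gravitational waves and Newton's law}
\label{compare}

Consider a gravitational wave traveling perpendicular to the light ray, along $\hat v=\hat e_1\cos\chi+\hat e_2\sin\chi$. Let $p^\mu=(1,\hat v)$ and $\hat t=\hat n\times\hat v$. The two polarizations are
\beq
\epsilon_+=(\hat n\hat n-\hat t\hat t)/\sqrt2,\qquad
\epsilon_\times=(\hat n\hat t+\hat t\hat n)/\sqrt2 .
\eeq
Define the $2\times2$ matrix $\Sigma_{AB}=\cM(p)[\epsilon_A,\epsilon_B]$. Projecting Eq.\ \rf{field} onto the polarizations shows that, at frequency $\omega$, the shifts of the two phase velocities are the eigenvalues of the hermitian matrix $i^D\omega^{D-2}\Sigma$. The vacuum coefficients of Ref.\ \cite{kmwave} parametrize these shifts, and they all vanish exactly when $\Sigma=0$ for every direction of propagation.

Put $y=e^{i\chi}$. Then
\beq
2yp=m+2yu+y^2\bar m,\qquad i\hat t=p-u-y\bar m .
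\eeq
Also, $\sqrt2(\epsilon_+-i\epsilon_\times)$ is the tensor square of $\hat n-i\hat t$. Dropping the gauge terms proportional to $p$, we find
\beq
2(2y)^D(\Sigma_{++}-i\Sigma_{\times+})
=\cM(m+2yu+y^2\bar m)\big[(k+y\bar m)^{\otimes2},\ \hat n\hat n+(u+y\bar m)^{\otimes2}\big].
\eeq
The right side is a polynomial in $y$ with constant term $\cM(m)[kk,I]=Z_1$. Averaging over $\chi$ gives
\beq
Z_1=2^{D+1}\int_0^{2\pi}\frac{d\chi}{2\pi}\,e^{iD\chi}\,(\Sigma_{++}-i\Sigma_{\times+}).
\label{circle}
\eeq
Thus $K_1$ and $K_2$ are fixed by the vacuum coefficients.

This relation has a simple meaning for lensing. Equation \rf{complex} implies
\beq
\vec\nabla_{\!\perp}\cdot\delta\vec\alpha_\infty=4(-1)^D(D-1)!\,GM\re\big(Z_1\zeta^{-D}\big).
\eeq
An observer assuming GR would attribute this to a surface mass density in the empty space around the lens. That apparent density is determined by the dispersion of gravitational waves traveling perpendicular to the line of sight.

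In contrast, $K_3,\ldots,K_7$ can take any values while all vacuum and Newton coefficients vanish. We show this by constructing operators, and we also construct operators with arbitrary $K_2$ and, for even $d$, arbitrary $K_1$. By Eq.\ \rf{ZK}, it suffices to calculate $P$ for $p_0=\vec p\cdot\hat n=0$. On that plane
\beq
G_L(kk)=-\half p^2\,kk,\qquad G_L(I)=-p^2\,uu ,
\label{Gvals}
\eeq
and the second relation holds for all $p$ with $p_0=0$.

{\it The case $d\ge6$.} The curvature components $R_{0j0k}$ and $\epsilon_{kab}R_{0jab}$ of a perturbation $X$ are gauge invariant. We denote them by ${\cal E}_{jk}(X)$ and ${\cal B}_{jk}(X)$, normalized so that at $p_0=0$
\beq
{\cal E}_{jk}=p_jp_kX_{00},\qquad {\cal B}_{jk}=p_j\epsilon_{kab}p_aX_{0b}.
\eeq
For any polynomials $W_{\mu\nu}^{jk}(\vec p)$ of degree $D-4$, the operator
\beq
\cM[X,Y]=G_L^{\mu\nu}(X)\,W_{\mu\nu}^{jk}\,{\cal E}_{jk}(Y)+(-1)^D(X\leftrightarrow Y)
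\label{op6}
\eeq
satisfies Eq.\ \rf{props}. It has $\Sigma=0$ because $G_L$ vanishes on a gravitational wave. If $W_{00}^{jk}=0$, then $\cM[I,I]=0$ at $p_0=0$, and the newtonian potential is unchanged. On the plane,
\beq
P=-\half p^2\,k^\mu k^\nu\,W_{\mu\nu}^{jk}p_jp_k .
\eeq
The components $W_{0a}^{jk}p_jp_k$ and $W_{ab}^{jk}p_jp_k$ are arbitrary polynomials of degree $D-2$. They therefore produce arbitrary $K_3,\ldots,K_7$, with $K_1=K_2=0$.

Replacing $G_L$ in Eq.\ \rf{op6} by ${\cal B}$ gives $P=\hat n\cdot(\vec p\times\vec f)$ with any vector polynomial $\vec f$ of degree $D-1$. The choice $\vec f=\prt K_2/\prt\vec p$ produces any $K_2$. For even $d$, replacing $G_L$ by ${\cal E}$ gives any $P$ independent of $\hat n$, and hence any $K_1$.

{\it The case $d=5$.} For constants $c_\mu{}^{\alpha\beta}=-c_\mu{}^{\beta\alpha}$, consider
\beq
\cM[X,Y]=G_L^{\mu\nu}(X)\,c_\mu{}^{\alpha\beta}p_\alpha Y_{\nu\beta}-(X\leftrightarrow Y).
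\eeq
This operator is gauge invariant by the Bianchi identity, and it has $\Sigma=0$. Taking $c_0{}^{ab}=0$ and using Eq.\ \rf{Gvals}, we find on the plane
\beq
P=\half p^2p_a\big(c_0{}^{a0}-\hat n^lc_l{}^{a0}-\hat n^lc_l{}^{ab}\hat n_b\big).
\eeq
The first term produces any $K_6$. The second produces any $K_4$ and $K_7$. The third, with $c_l{}^{ab}\propto\epsilon_{abi}(K_5)_{il}$, produces any $K_5$.

For the two multiplets of rank three, define
\beq
E_{\mu a}(X)=p_aX_{0\mu}-p_0X_{a\mu},\qquad F_{\mu a}(X)=\epsilon_{ajk}p_jX_{k\mu}.
\eeq
A gauge transformation shifts each of these by a multiple of $p_\mu$. They can thus serve as the potentials in Chern-Simons terms of the type in Ref.\ \cite{cfj}. For a symmetric traceless tensor $q_{lab}$, the operators
\begin{align}
\cM'[X,Y]&=q_{lab}\,\epsilon^{l\mu\nu\rho}p_\nu\,E_{\mu a}(X)E_{\rho b}(Y),\nonumber\\
\cM''[X,Y]&=q_{lab}\,\epsilon^{l\mu\nu\rho}p_\nu\,\big[E_{\mu a}(X)F_{\rho b}(Y)-E_{\mu a}(Y)F_{\rho b}(X)\big]
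\end{align}
satisfy Eq.\ \rf{props}. Up to overall signs, their values on the plane are
\begin{align}
P'&=q_{lab}\,p_ap_b(\vec p\times\hat n)_l,\nonumber\\
P''&=q_{lab}\,p_a\big[p^2\delta_{lb}-p_lp_b-(\vec p\times\hat n)_l(\vec p\times\hat n)_b\big]
=p^2q_{lab}\,p_a\hat n_l\hat n_b .
\end{align}
These produce any $K_2$ and any $K_3$, respectively.

It remains to check that $\cM''$ has $\Sigma=0$. A circular polarization $X$ obeys $F_{ja}(X)=\lambda_XX_{ja}$, where $\lambda_X$ has opposite signs for the two helicities. For two such polarizations,
\beq
\cM''[X,Y]\propto(\lambda_X+\lambda_Y)\,q_{lab}\,\epsilon_{ljk}X_{aj}Y_{bk}.
\eeq
For opposite helicities the first factor vanishes. For equal helicities $X$ and $Y$ are both proportional to the square of one vector, so the contraction with $\epsilon_{ljk}$ vanishes. Finally, no operator of odd $d$ changes the newtonian potential, since $\cM[I,I]=0$.

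This completes the proof of Eq.\ \rf{nrest}. It also shows that the signals remaining when all vacuum and Newton coefficients vanish are precisely those with $K_1=K_2=0$. Their number is
\beq
N_{\rm new}=10d-27,\qquad d\ge5 .
\label{nnew}
\eeq

At $d=5$ we can also compare with orbital tests. The leading two-body force depends on 15 combinations \cite{bh}, which have been constrained with pulsars and lunar laser ranging \cite{orbits}. They are the components of the transverse polynomial $a_j$, and so they correspond to $K_2$, $K_4$, and $K_7$. The 15 components of $K_3$, $K_5$, and $K_6$ are independent of those constraints as well.

\subsection{Moving lenses}
\label{moving}

For a uniformly moving lens, the formulas above apply in its rest frame, where the coefficients take their boosted values. Motion therefore exposes further combinations. Some operators remain invisible, however. Suppose that
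\beq
\cM[X,Y]=C\big[G_L(X),G_L(Y)\big]
\label{contact}
\eeq
with $C$ polynomial in $p$. Equation \rf{field} is then solved at first order by $\delta h_{\mu\nu}=-8\pi G\,C_{\mu\nu\rho\sigma}(\prt)T^{\rho\sigma}$, which vanishes outside matter. We call these contact operators.

We now prove that they are the only invisible operators. Assume that $\delta\vec\alpha_\infty=0$ for all rays and for an open set of lens velocities. By Eq.\ \rf{complex}, $Z_1$, $Z_2$, and their counterparts with $m\leftrightarrow\bar m$ vanish on an open set of real orthonormal frames $(u,\hat e_1,\hat e_2,\hat n)$. They are polynomials in the frame vectors, so they also vanish on all complex frames. By Eq.\ \rf{plane}, $P/p^4$ is then a polynomial in $p_\pm$ and the frame vectors.

For a complex four-vector $p\ne0$, let $V_p$ be the six-dimensional space of symmetric tensors transverse to $p$. Every $t\in V_p$ obeys $G_L(\overline t)=-\half p^2t$. When $p^2\ne0$, the kernel of $G_L$ consists of the gauge terms. Equation \rf{contact} therefore holds there with the rational form
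\beq
C[t,t']=4\cM[\overline t,\overline t{}']/p^4
\eeq
on $V_p$. We must show that $C$ has no pole on the light cone.

Fix a complex null vector $p_*\ne0$, and choose a basis $p_*,e_+,e_-$ of the vectors orthogonal to it, with $e_\pm^2=0$ and $e_+\cdot e_-=1$. The squares of the null vectors $e_\pm+sp_*$, with $s$ arbitrary, span the five-dimensional traceless part of $V_{p_*}$. Select five of these vectors, $k_A$, whose squares form a basis of that part. The squares of the vectors $u$ with $u^2=-1$ and $u\cdot p_*=0$ span all of $V_{p_*}$. Select six of them, $u_B$, whose squares form a basis. A generic choice has $u_B\cdot k_A\ne0$.

By the implicit function theorem, all these vectors extend holomorphically to $p$ near $p_*$, keeping their norms and remaining orthogonal to $p$. After rescaling $k_A$, each pair $(u_B,k_A)$ can be completed to a holomorphic frame with $p$ in the plane of $\hat e_1$ and $\hat e_2$. In that frame $C[kk,uu]=2P/p^4$, which is regular. Hence $C[k_Ak_A,\,\cdot\,]$ is regular near $p_*$. By the exchange symmetry in Eq.\ \rf{props}, so is $C[\,\cdot\,,k_Ak_A]$.

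Now take a constant tensor $X$ with $p_*^\mu p_*^\nu X_{\mu\nu}\ne0$. The trace of $G_L(X)$ is $p^2X^\mu{}_\mu-p^\mu p^\nu X_{\mu\nu}$, which is nonzero at $p_*$. So $G_L(X)$ completes the tensors $k_Ak_A$ to a basis of $V_p$. The one remaining matrix element of $C$ is $C[G_L(X),G_L(X)]=\cM[X,X]$, a polynomial. Thus $C$ is regular for all $p\ne0$.

The last step is to extend $C$ to a polynomial form on all symmetric tensors. The spaces $V_p$ form a vector bundle over complex projective three-space, and its dual has the resolution $0\to\cO(-1)^4\to\cO^{10}\to V^*\to0$. Taking symmetric and antisymmetric squares gives
\begin{align}
&0\to\cO(-2)^{6}\to\cO(-1)^{40}\to\cO^{55}\to{\rm Sym}^2V^*\to0,\nonumber\\
&0\to\cO(-2)^{10}\to\cO(-1)^{40}\to\cO^{45}\to\textstyle\bigwedge^2V^*\to0 .
\end{align}
The form $C$ is homogeneous of degree $d-6$. It is therefore a section of the last bundle in the first line (even $d$) or the second line (odd $d$), tensored with $\cO(d-6)$.

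On projective three-space, the sections of $\cO(l)$ are the homogeneous polynomials of degree $l$, and $H^1(\cO(l))=H^2(\cO(l))=0$ for all $l$ \cite{hartshorne}. The sequences of global sections are consequently exact. It follows that $C$ is the restriction of a polynomial form, which can be taken real because $\cM$ is real. This proves that $\cM$ is a contact operator.

The same sequences count the contact operators. Their number is $55\binom{d-3}{3}-40\binom{d-4}{3}+6\binom{d-5}{3}$ for even $d$ and $45\binom{d-3}{3}-40\binom{d-4}{3}+10\binom{d-5}{3}$ for odd $d$. Subtracting from Eq.\ \rf{nall} gives
\beq
N_{\rm moving}=
\begin{cases}
14(d-2)^2-90,& d\ge6\ \text{even},\\
10(d-2)^2-30,& d\ge5\ \text{odd}.
\end{cases}
\label{nmoving}
\eeq
In particular, all 60 coefficients at $d=5$ can in principle be measured by light bending. The combinations beyond those counted in Eq.\ \rf{nrest} are suppressed by powers of the lens velocity.

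\section{Solar System Tests}
\label{tests}

We now take the lens to be the Sun. The tensors $K_A$ are then constants in the Sun-centered frame used for reporting SME measurements \cite{tables}. We neglect aberration, as in Ref.\ \cite{tb}. It can be restored by a local boost from the static observer.

\subsection{Relative deflection}

The measured angle $\Psi$ between a source star and a reference star obeys $\cos\Psi=(\hat n+\vec\alpha)\cdot(\hat n_r+\vec\alpha_r)$ at first order, where the subscript $r$ labels the reference star. Write $\Psi=\Psi_0+\delta\Psi$ with $\cos\Psi_0=\hat n\cdot\hat n_r$. Then
\beq
\sin\Psi_0\,\delta\Psi=-\hat n_r\cdot\vec\alpha-\hat n\cdot\vec\alpha_r .
\label{pair}
\eeq
The GR deflection follows from Eq.\ \rf{general} with $\gamma_{jk}=p^2\delta_{jk}$ and $a_j=0$. Adding it, we obtain
\begin{align}
\sin\Psi_0\,\delta\Psi={}&\frac{GM}{b}\Big\{\hat n_r\cdot\hat b\,\big[2(1+\cos\Phi)+B\big]+\hat n_r\cdot\hat\tau\,T\Big\}\nonumber\\
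&+\frac{GM}{b_r}\Big\{\hat n\cdot\hat b_r\big[2(1+\cos\Phi_r)+B_r\big]+\hat n\cdot\hat\tau_r\,T_r\Big\}.
\label{rel}
\end{align}
This has the form found in Ref.\ \cite{tb}, with $B$ and $T$ now given by Eq.\ \rf{general} summed over $d$. For $d\ge5$ they may be evaluated with the canonical form \rf{canon}.

\subsection{Observational analysis}

An observer on the Earth sees grazing rays only for directions $\hat n$ near the ecliptic. One might expect some of the $K_A$ to be inaccessible as a result. We show that none is, even when several mass dimensions contribute at once.

Suppose that operators up to some finite dimension are present. Let the observer move along an arc on which $\hat r_p$ is not constant. Assume that the Lorentz-violating part of $\delta\Psi$ vanishes at each point of the arc, for all pairs of directions in an open patch of sky. Since the signal is linear in the $K_A$, it suffices to show that they must all vanish.

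Fix $\vec r_p$. The deflection \rf{general} is analytic in $\hat n$ for $\hat n\ne\hat r_p$, so the assumption extends to all such directions. Apply Eq.\ \rf{pair} with three fixed, linearly independent reference directions. It shows that $\delta\vec\alpha$ is a linear function of $\hat n$, and so it is analytic at $\hat n=\hat r_p$ also. By Eq.\ \rf{Lambda}, $\delta\vec\alpha$ differs from the grazing expression \rf{total} only by derivatives of $r$ and $\vec b\ln(r+z)$, which are analytic there. Hence the sum of Eq.\ \rf{complex} over $d$, evaluated at $\zeta=m\cdot\vec r_p$, must be analytic at $\hat n=\hat r_p$.

Introduce a stereographic coordinate $w$ on the sky, with
\beq
\hat n=\frac{\big(w+\bar w,\,-i(w-\bar w),\,1-w\bar w\big)}{1+w\bar w},\qquad
m=\frac{\big(1-w^2,\,i(1+w^2),\,-2w\big)}{1+w\bar w}.
\eeq
If $w_p$ is the coordinate of $\hat r_p$, then
\beq
\zeta=-2r_p\,\frac{(w-w_p)(1+w\bar w_p)}{(1+w\bar w)(1+w_p\bar w_p)}.
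\eeq
Each of $Z_1$ and $Z_2$ is a polynomial in $w$ and $\bar w$ divided by a power of $1+w\bar w$. We treat $w$ and $\bar w$ as independent variables. Analyticity then forbids poles along the curves $w=w_p$ and $\bar w=\bar w_p$ near their intersection.

In Eq.\ \rf{complex}, only the terms $\bar Z_1\bar\zeta^{1-D}$ have poles along $\bar w=\bar w_p$. The strongest pole belongs to the largest $d$, so the corresponding $\bar Z_1$ vanishes on that curve. The arc supplies infinitely many values of $\bar w_p$, and hence this $Z_1$ vanishes identically. Descending in $d$ shows that every $Z_1$ vanishes. The terms $Z_2\zeta^{1-D}$ remain, and the same argument along $w=w_p$ shows that every $Z_2$ vanishes. By Eq.\ \rf{ZK}, all the $K_A$ are zero.

The tensors $K_A$ therefore form a complete set of fit parameters with no redundancy. This statement concerns exact data, and correlations in a real fit may still be large.

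The structure of the lens requires some care. The $K_6$ and $K_7$ terms contribute $2GM[K_6+\cJ K_7](\prt)\,r^{-1}$ to $\prt_z\Delta$. This is precisely the form of the GR mass and spin multipoles of order $d-4$ \cite{thorne}. Measuring $K_6$ and $K_7$ thus requires independent knowledge of those multipoles. The argument just given applies to any finite sum of canonical forms, so it also shows that no finite set of GR multipoles can imitate $K_1,\ldots,K_5$. Among the combinations counted in Eq.\ \rf{nnew}, the $6d-13$ components of $K_3$, $K_4$, and $K_5$ are free of this degeneracy.

\subsection{Conjunction example}
\label{example}

As an illustration, take $d=5$ and keep only $K_3$. These seven coefficients are independent of wave propagation, Newton's law, the leading orbital effects, and the multipoles of the Sun. Equation \rf{canon} gives $\gamma_{jk}=6p^2(K_3)_{jkl}p_l$. Using $\nabla^2(\vec b\,\Lambda)=2\vec\nabla_{\!\perp}\Lambda$ in Eq.\ \rf{general}, we find
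\begin{align}
B&=\frac{12}{b}\Big[(K_{nnn}-K_{nbb})\sin^3\Phi-K_{nnb}\big(1+\cos\Phi+2\cos\Phi\sin^2\Phi\big)\Big],\nonumber\\
T&=\frac{12}{b}\Big[K_{nn\tau}\big(1+\cos^3\Phi\big)-K_{nb\tau}\sin^3\Phi\Big].
\end{align}
The subscripts denote contractions of $K_3$ with $\hat n$, $\hat b$, and $\hat\tau$.

Near conjunction the grazing formula applies, and the time dependence is simple for any $d$. Let $\vec b=b_0(\hat e_1+x\hat e_2)$ with $x=v_\oplus t/b_0$, where $v_\oplus$ is the Earth's orbital speed and $t$ is measured from closest approach. Choose a reference star far enough from the Sun that its deflection is negligible, with $(\hat n_r)_\perp$ along $\hat e_1$. If the vacuum coefficients vanish, Eqs.\ \rf{complex} and \rf{pair} give
\beq
\delta\Psi\approx\frac{4GM}{b_0(1+x^2)}
+(-1)^d(d-4)!\,\frac{GM}{b_0^{d-3}}\,\re\frac{Z_2}{(1+ix)^{d-3}}.
\label{conj}
\eeq
The real part of $Z_2$ produces a signal symmetric about conjunction, while the imaginary part produces an antisymmetric one. For $d\ge5$ both change sign during the passage, unlike the GR term.

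For $d=5$ we have $Z_2=4m\cdot\vec\ell$, where
\beq
\ell_j=6(K_3)_{jkl}\hat n_k\hat n_l+2(K_4)_{jk}\hat n_k
+2\epsilon_{jkl}(K_5)_{ki}\hat n_i\hat n_l+(K_6)_j+\epsilon_{jkl}(K_7)_k\hat n_l .
\eeq
Grazing light is then bent as if the Sun were displaced by $-\vec\ell$. The displacement depends on the line of sight, so it varies over the year.

\section{Summary and estimates}
\label{summary}

We have extended the pure-gravity light-bending results of Ref.\ \cite{tb} to all gauge-invariant operators of linearized gravity. The deflection is given by Eq.\ \rf{graze} in the grazing case and by Eq.\ \rf{general} in general, and the measurable angle is given by Eq.\ \rf{rel}. For a lens at rest, the signal at each $d\ge5$ reduces to the multiplets in Eq.\ \rf{canon}, all of which are determined by observations from the Earth's orbit.

Table \ref{counts} compares the reach of the different tests. Of the 141 directions at $d=6$ left open in Ref.\ \cite{kmshort}, a lens at rest is sensitive to 33 and moving lenses to a total of 86. The remaining 55 are contact interactions.

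\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$d$ & $N_{\rm all}$ & Vacuum \cite{kmwave} & Newton \cite{kmshort} & $N_{\rm rest}$ & $N_{\rm new}$ & $N_{\rm moving}$\\
\hline\hline
5 & 60 & 16 & 0 & 30 & 23 & 60\\
6 & 189 & 43 & 14 & 51 & 33 & 134\\
7 & 360 & 36 & 0 & 54 & 43 & 220\\
8 & 810 & 115 & 22 & 79 & 53 & 414\\
\hline
\end{tabular}
\caption{\label{counts}Numbers of independent coefficient combinations. The last three columns refer to light bending and follow from Eqs.\ \rf{nrest}, \rf{nnew}, and \rf{nmoving}.}
\end{table}

The fractional change in the deflection is of order $K_A/b^{d-4}$. A test with fractional accuracy $\varepsilon$ at impact parameter $b$ is therefore sensitive to $K_A\sim\varepsilon\,b^{d-4}$. Table \ref{estimates} lists the resulting values. They are dimensional estimates, and we have not analyzed any data. They are much weaker than the limits on vacuum coefficients \cite{kmwave,tables}, but those limits do not apply to $K_3,\ldots,K_7$.

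\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Test & $\varepsilon$ & $b$ (m) & $d=5$ (m) & $d=6$ (m$^2$) & Ref.\\
\hline\hline
Radio interferometry & $10^{-4}$ & $10^{10}$ & $10^{6}$ & $10^{16}$ & \cite{lhl}\\
Cassini tracking & $10^{-5}$ & $10^{9}$ & $10^{4}$ & $10^{13}$ & \cite{cassini}\\
LATOR (proposed) & $10^{-8}$ & $10^{9}$ & $10$ & $10^{10}$ & \cite{lator}\\
\hline
\end{tabular}
\caption{\label{estimates}Order-of-magnitude sensitivities to the coefficients $K_A$. A single conjunction measures only a few combinations.}
\end{table}

A fit of Eq.\ \rf{rel} to astrometric data would turn these estimates into measurements. The same coefficients may also affect the generation of gravitational waves and higher post-newtonian corrections to orbits. We have not studied those effects, nor have we treated nonlinear gravity or operators that break gauge invariance.

\end{document}
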